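# Constant mean curvature surfaces of every genus in hyperbolic space, and embedded surfaces with three ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $H>1$, $g\ge0$ and $k\ge4$ we construct an Alexandrov-embedded surface in $\mathbb H^3$ with constant mean curvature $H$, genus $g$ and $k$ Delaunay ends. For every $g\ge 0$ and $k\ge3$ we construct properly embedded examples in $\mathbb H^3$ for all large $H$, and also in $\mathbb R^3$. This completes the list of finite topological types of properly embedded surfaces with nonzero constant mean curvature in $\mathbb R^3$.

## 1. Introduction

A surface has *type* $(g,k)$ if it is connected, of genus $g$, with $k$ ends. Mean curvature is the average of the principal curvatures. A properly immersed constant mean curvature (CMC) surface is *Alexandrov-embedded* if its ends are embedded and it bounds a properly immersed 3-manifold.

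### Known results

In $\mathbb H^3$ with $H>1$, Korevaar, Kusner, Meeks and Solomon [KKMS] proved that a properly embedded surface of finite type cannot have exactly one end, and is a Delaunay surface if it has two. Genus zero trinoids were constructed in [SKKR]. Raujouan [R] constructed Alexandrov-embedded surfaces of type $(0,k)$ for all $k\geq3$, by attaching Delaunay ends to one sphere or to a minimal $k$-noid. His spherical examples are embedded under an angle condition. I know of no corresponding result in positive genus.

In $\mathbb R^3$, the only embedded types with $k\le2$ are $(0,0)$ and $(0,2)$ [A, M, KKS]. General gluing constructions are due to Kapouleas [Ka], Mazzeo–Pacard [MP], Breiner–Kapouleas [BK] and Traizet [T]. The strongest result I know on embedded types is Kleene's [Kl]: every $(g,k)$ with $k\ge4$ occurs. It does not cover three ends.

### New results

A *network* is a finite connected graph with vertices $x_v$ and geodesic edges, together with finitely many geodesic rays issuing from vertices. Each edge or ray $e$ has a weight $a_e>0$. Crossings are allowed, but the unit directions $n_{v,e}$ of the edges and rays at a vertex must be distinct.

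The *genus* of a network is its first Betti number. It is *balanced* if $\sum_{e\ni v}a_en_{v,e}=0$ for all $v$. A *self-stress* is a real function $\omega$ on the edges (not the rays) with $\sum_{e\ni v}\omega_en_{v,e}=0$ for all $v$.

Suppose all edges have length $2q$. The *beads* are the points at distance $2q,4q,\dots$ along the rays. The network is a *packing* if no two rays are asymptotic, and any two vertices or beads that are not neighbours are more than $2q$ apart.

**Theorem 1.** *Let $H=\coth q>1$. Let $\mathcal N$ be a balanced network in $\mathbb H^3$ of genus $g$, with $k\ge3$ rays and all edges of length $2q$. Assume $\sum_e a_e\omega_e=0$ for every self-stress $\omega$. Then for all small $t>0$ there is an Alexandrov-embedded CMC $H$ surface of type $(g,k)$ with Delaunay ends. As $t\to0$, the axes of the ends converge to the geodesics containing the rays, and the weights of the ends divided by $t$ converge to the weights of the rays. If $\mathcal N$ is a packing, the surfaces are embedded.*

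With one vertex, this gives the existence, asymptotics and embeddedness in [R, Theorem 1] for positive weights. The packing condition is then exactly Raujouan's angle condition.

**Theorem 2.** *Let $H>1$. There is a CMC $H$ surface in $\mathbb H^3$ of type $(g,k)$ with Delaunay ends which is*

*(a) Alexandrov-embedded, for every $g\ge0$ and $k\ge4$;*

*(b) properly embedded, for every $k\ge3$ and $0\le g\le\frac32(k-2)$.*

**Theorem 3.** *Let $g\ge0$ and $k\ge3$. There is a properly embedded CMC $1$ surface of type $(g,k)$ in $\mathbb R^3$. There is also $H_0(g,k)$ such that, for every $H\ge H_0$, there is a properly embedded CMC $H$ surface of type $(g,k)$ in $\mathbb H^3$.*

The Euclidean cases I claim as new are $k=3$, $g\ge2$. Together with [A, M, KKS], Theorem 3 gives:

**Corollary.** *A properly embedded surface of type $(g,k)$ with nonzero constant mean curvature exists in $\mathbb R^3$ if and only if $k\ge3$ or $(g,k)\in\{(0,0),(0,2)\}$.*

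I do not treat negative weights or smooth dependence on $t$, both of which [R] obtains in genus zero. The case $k=3$, $g\ge2$, $1<H<H_0$ is not settled here.

The use of balanced graphs goes back to [Ka]. Cauchy data matching and the weighted analysis on catenoids follow [MP], and Euclidean necks like ours are used in [Kl]. Breiner and Kapouleas [BK] observed that the elongation of order $t\log(1/t)$ at a neck dominates the other errors and can separate spheres that touch in the limit. Our construction allows necks of very different sizes, which lets us use this effect to obtain three ends in every genus.

## 2. Reduction to finite dimensions

Let $M_\kappa$, $\kappa\ge0$, be the simply connected 3-dimensional space form of curvature $-\kappa^2$. Put
$$\operatorname{sn}r=\kappa^{-1}\sinh\kappa r,\qquad \operatorname{cs}r=\cosh\kappa r,\qquad h=\kappa\coth\kappa,$$
with the limiting values at $\kappa=0$. Unit spheres have mean curvature $h$. For $\kappa>0$, rescaling turns CMC $h$ surfaces in $M_\kappa$ into CMC $\coth\kappa$ surfaces in $\mathbb H^3$. We identify each $M_\kappa$ with $\mathbb R^3$ by normal coordinates and fix an orthonormal frame field depending smoothly on $\kappa$.

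**Flux.** Let $\gamma$ be a closed curve on a surface, with conormal $\eta$. Let $\Gamma$ span $\gamma$, with compatibly oriented normal $\nu_\Gamma$. The flux of $\gamma$ is the linear form on Killing fields
$$\Phi(Z)=\int_\gamma\langle Z,\eta\rangle-2h\int_\Gamma\langle Z,\nu_\Gamma\rangle .$$
For a compact surface with normal $\nu$ and mean curvature function $H$, the divergence theorem shows that the outward boundary fluxes satisfy
$$\sum\Phi(Z)=2\int(H-h)\langle Z,\nu\rangle. \tag{1}$$

A Killing field is determined by its value and its rotation vector at a point $x$. Dually, $\Phi$ is a pair $(F,M)$, the force and torque at $x$. The quadratic form
$$B(\Phi)=|F|^2-\kappa^2|M|^2$$
does not depend on $x$. For $\kappa>0$ it is a multiple of the dual Killing form. The weight of an embedded Delaunay surface is $\sqrt{B(\Phi)}$.

We use the following asymptotics theorem [M, KKS, KKMS]: *a properly embedded annular CMC $h$ end in $M_\kappa$ converges exponentially to a Delaunay surface.*

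**The reduced equations.** A *skeleton* is a network without weights whose edges have length $2$. It is a *weak packing* if it satisfies the packing condition, except that some non-adjacent pairs of vertices may be at distance exactly $2$. We call these *contact pairs*.

Put $\sigma=2t\log(1/t)$. Given $f_v\in\mathbb R^3$ and $l_e\in\mathbb R$, consider the following equations for a network with edge lengths $d_e$:
$$\sum_{e\ni v}a_en_{v,e}=\Big(\sum_{e\ni v}a_e\Big)f_v\quad\text{at each vertex}, \tag{2}$$
$$d_e=2+\sigma a_e+l_e\quad\text{for each edge}. \tag{3}$$

**Proposition 4.** *Let $\mathcal N^0$ be a skeleton in $M_{\kappa^0}$ of genus $g$ with $k$ rays, and let $\Lambda>0$. There are $K,\delta>0$ with the following property.*

*Let $0<t<\delta$ and $|\kappa-\kappa^0|<\delta$. Suppose that for all $(f,l)$ with $|f_v|,|l_e|\le Kt$, equations (2)–(3) have a solution $\mathcal N(f,l)$ in $M_\kappa$ with the graph of $\mathcal N^0$. Suppose it depends continuously on $(f,l)$, has weights in $[t^2,\Lambda]$, and has vertices and ray directions $\delta$-close to those of $\mathcal N^0$.*

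*Then for some $(f,l)$ there is an Alexandrov-embedded CMC $h$ surface of type $(g,k)$ with Delaunay ends such that:*

1. *The end corresponding to a ray $e$ of $\mathcal N(f,l)$ has weight $2\pi ta_e(1+O(t))$. Its axis is $O(t)$-close, in position and direction, to that ray at its initial point.*
2. *The surface is embedded if $\mathcal N^0$ is a weak packing and each contact pair is at distance at least $2+Kt$ in $\mathcal N(f,l)$.*

Sections 3 and 4 prove this proposition.

## 3. Necks

Use Fermi coordinates $(re^{i\theta},z)$ about a geodesic. The metric is
$$dr^2+\operatorname{sn}^2r\,d\theta^2+\operatorname{cs}^2r\,dz^2 .$$
Near the origin, the unit sphere centred at $o=(0,1)$ is a graph $z=S(r)$. Let $L$ be the linearisation at $S$ of the mean curvature of graphs over $D=\{r\le\rho\}$. It is elliptic, rotation invariant and has no zeroth-order term. Let $P\varphi$ be the solution of $Lu=0$ on $D$ with boundary values $\varphi$.

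Call a function *low* if it has only the Fourier modes $0,\pm1$ in $\theta$, and *high* if it has none of them. If $\varphi$ is high, then $P\varphi$ is high, so $P\varphi=O(r^2)$.

Let $\mathfrak p_x\cong\mathbb R^3$ be the space of Killing fields with zero rotation vector at $x$. For $\xi\in\mathfrak p_o$ put $j_\xi=\langle\xi,\nu\rangle/\langle\partial_z,\nu\rangle$, where $\nu$ is the inward normal of the sphere. The functions $\langle\xi,\nu\rangle$ are the first spherical harmonics. Hence the $j_\xi$ are exactly the low solutions of $Lu=0$ on $D$, and each is determined by its 1-jet at $0$.

**Lemma 5.** *Let $\kappa$ range over a bounded interval, fix $\alpha\in(0,1)$, and fix $\rho>0$ sufficiently small. For all small $\varepsilon>0$ and all pairs $\varphi=(\varphi_+,\varphi_-)$ of high functions with small $C^{2,\alpha}(S^1)$ norm $|\varphi|$, there is a CMC $h$ annulus in $\{r\le\rho\}$ with the following properties.*

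*(a) Over $\rho/2\le r\le\rho$ it consists of two graphs $\pm z=S+\varepsilon\log(1/\varepsilon)+u_\pm$, and*
$$\|u_\pm-P\varphi_\pm\|_{C^{2,\alpha}}\le C\varepsilon+o(1)|\varphi|\qquad\text{as }\varepsilon+|\varphi|\to0 .$$

*(b) Its upward flux is $\Phi(Z)=2\pi\varepsilon\big(\langle Z(0),\partial_z\rangle+O(\varepsilon+|\varphi|)|Z|\big)$.*

*(c) A waist curve divides it into two embedded halves. The whole annulus is embedded if $|\varphi|\le\varepsilon^{1/4}/C$.*

*(d) It depends continuously on $(\varepsilon,\varphi)$ in the $C^2$ topologies.*

*Proof.* **The equation.** Consider the catenoid
$$X=(re^{i\theta},\varepsilon s),\qquad r=\varepsilon\cosh s,\qquad |s|\le T,\qquad \varepsilon\cosh T=\rho .$$
Its Euclidean unit normal is $n=(-e^{i\theta}\operatorname{sech}s,\tanh s)$. Fix a vector field $N(s,\theta)$ with the symmetries of the catenoid, such that $N\cdot n=1$ and $N=(0,\coth s)$ for $|s|\ge1$. Write
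$$2r^2\big(H(X+wN)-h\big)=Jw+Q(w),\qquad J=\partial_s^2+\partial_\theta^2+2\operatorname{sech}^2s .$$

Let $|\cdot|_j$ be the $C^{j,\alpha}$ norm on a band of unit length in $s$. Rescale such a band by $1/r$ and translate it vertically. The resulting immersions form a precompact family, and the ambient metric becomes Euclidean up to $O(r^2)$ with all derivatives. Since $J$ is the Euclidean linearisation, Taylor's formula gives
$$|Q(0)|_0\le Cr^2,\qquad |Q(w)-Q(w')|_0\le C\Big(r^2+\frac{|w|_2+|w'|_2}{r}\Big)|w-w'|_2 \tag{4}$$
when $|w|_2/r$ and $|w'|_2/r$ are small. Here $C$ is independent of $\varepsilon$ and $\rho$.

**Linear theory.** Put $b=(r/\rho)^{3/2}$ and $\|w\|_j=\sup b^{-1}|w|_j$. Solve $Jw=\psi$ as follows. The low part of $w$ has zero Cauchy data at $s=0$, and the high part equals $\varphi_\pm$ at $s=\pm T$.

For the low part, the kernel in the variation of constants formula is $O(e^{|s-s'|})$. So this part is bounded by $C\|\psi\|_0b$.

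On high functions $-J$ is coercive, so the Dirichlet problem is uniquely solvable. The $L^2(S^1)$ norm $y(s)$ of the solution satisfies, where positive,
$$y''\ge(4-2\operatorname{sech}^2s)y-C\|\psi\|_0b .$$
On the other hand,
$$-b''+(4-2\operatorname{sech}^2s)b=\big(\tfrac74-\tfrac54\operatorname{sech}^2s\big)b\ge \tfrac12 b .$$
The maximum principle and local elliptic estimates give $\|w\|_2\le C(\|\psi\|_0+|\varphi|)$, uniformly in $T\geq 2$.

**Existence.** By (4), $\|Q(0)\|_0\le C\rho^2$, and $Q$ has Lipschitz constant $O(\rho)$ on a ball $\|w\|_2\le C'\rho^2$. So for small $\rho$ and $|\varphi|\le\rho^2$, the contraction principle gives a unique solution $w_\varphi$ of $Jw+Q(w)=0$ in this ball with the above side conditions. Now fix $\rho$ and let constants depend on it. The contraction estimate also gives
$$|w_\varphi|_2\le Cr^{3/2},\qquad |w_\varphi-w_0|_2\le C|\varphi|r^{3/2}. \tag{5}$$
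Uniqueness and the Arzelà–Ascoli theorem give (d).

By uniqueness, $w_0$ is rotationally symmetric and even in $s$. In particular it has zero Cauchy data at $s=0$. By (5), the waist $s=0$ of the annulus has length $2\pi\varepsilon(1+O(\varepsilon+|\varphi|))$ and conormal $\partial_z+O(\varepsilon+|\varphi|)$. It lies within $O(\varepsilon)$ of the origin and spans a disc of area $O(\varepsilon^2)$. This proves (b).

**The symmetric neck.** The part $s\ge1$ is a graph $z=G_\varphi$ over $r\ge r_1=\varepsilon\cosh1$. Put $p=\operatorname{cs}r\,G_0'/\sqrt{1+\operatorname{cs}^2r\,G_0'^2}$. Conservation of $\Phi(\partial_z)$ reads
$$p\operatorname{sn}r\operatorname{cs}r-h\operatorname{sn}^2r=\tau,\qquad \tau=\operatorname{sn}\varepsilon\operatorname{cs}\varepsilon-h\operatorname{sn}^2\varepsilon=\varepsilon+O(\varepsilon^2).$$
The function $S$ satisfies the same equation with $\tau=0$. On $[r_1,\rho]$, $p$ is bounded away from $1$, so
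$$0<G_0'-S'=\frac\tau r\big(1+O(r^2+\varepsilon^2/r^2)\big).$$
Also $G_0(r_1)=\varepsilon+O(\varepsilon^{3/2})$. Integrating, and using the conservation law for higher derivatives, we get
$$G_0=S+\varepsilon\log(1/\varepsilon)+O(\varepsilon)\ \text{ in }C^3[\rho/2,\rho],\qquad G_0\ge (\varepsilon+r^2)/C\ \text{ on }[r_1,\rho]. \tag{6}$$

**Proof of (c).** After scaling by $1/\varepsilon$, the part $|s|\le2$ is $C^1$-close to the catenoid. The parts $\pm s\ge1$ are graphs, so each half is embedded. Since $r^{3/2}\le\varepsilon^{-1/4}(\varepsilon+r^2)$, (5) and (6) show that the two graphs lie on opposite sides of $z=0$ when $|\varphi|\le\varepsilon^{1/4}/C$.

**Proof of (a).** By (6) and symmetry, it suffices to show that
$$U=(G_\varphi-G_0-P\varphi_+)/|\varphi|\longrightarrow0\quad\text{in }C^{2,\alpha}_{\rm loc}(D\setminus\{0\})$$
along any sequence with $\varepsilon+|\varphi|\to0$ and $\kappa$ convergent.

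By (5), $U$ is bounded in this space and $|U|\le Cr^{3/2}$. Both $G_\varphi$ and $G_0$ solve the CMC equation and converge to $S$ away from $0$. Hence $LU\to0$ in $C^\alpha_{\rm loc}(D\setminus\{0\})$. The high part of $U|_{\partial D}$ is $(\coth T-1)\varphi_+/|\varphi|$, which tends to $0$ in $C^{2,\alpha}$. The low part is bounded in a three-dimensional space.

By Schauder estimates, a subsequence converges in $C^{2,\alpha}_{\rm loc}(D\setminus\{0\})$. The limit solves $LU=0$, has low boundary values and is $O(r^{3/2})$. Its singularity is removable, so it is some $j_\xi$ with zero 1-jet. It therefore vanishes. ∎

## 4. Proof of Proposition 4

### Perforated spheres

A *chart at $x$* is an isometry $I$ from the coordinate model of §3 to $M_\kappa$ with $I(o)=x$. Its *direction* is the unit vector at $x$ pointing to $I(0)$.

Take charts $I_1,\dots,I_d$ at $x$ whose caps $I_i\{z=S(r),\ r\le3\rho\}$ are disjoint. Let $\Omega$ be the unit sphere about $x$ with the caps $r<\rho$ removed. Choose a vector field $Y$ transverse to the sphere and equal to $\partial_z$ near each cap $r\le2\rho$. Choose cutoffs $\chi_i$ supported in the $i$-th cap $r<3\rho$ and equal to $1$ for $r\le2\rho$.

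For small $u\in C^{2,\alpha}(\Omega)$ and $\xi_i\in\mathfrak p_x$, define the surface
$$\Omega(u,\xi):\quad p\longmapsto\exp\Big(\sum\chi_i(p)\xi_i\Big)\big(\mathrm{Fl}^Y_{u(p)}(p)\big),$$
where $\mathrm{Fl}^Y$ is the flow of $Y$. Near the $i$-th boundary circle it is the graph $z=S+u$ in the *shifted chart* $\exp(\xi_i)I_i$.

Extend the earlier notation to the whole sphere by
$$j_\xi=\frac{\langle\xi,\nu\rangle}{\langle Y,\nu\rangle},\qquad Lu=\frac{(\Delta_{S^2}+2)(\langle Y,\nu\rangle u)}{2\operatorname{sn}^2 1}.$$
The mean curvature of $\Omega(u,\xi)$ is $h+L(u+\sum\chi_ij_{\xi_i})$, up to quadratic terms.

The unknown attached to this sphere is $W=(u,(\xi_i),(\varphi_i),c)$, with $\xi_1=0$, each $\varphi_i$ high, and $c\in\mathfrak p_x$. We will attach a half-neck with data $\varphi_i$ in the $i$-th shifted chart. Let $u_i$ be its function from Lemma 5(a). The equations are
$$H(\Omega(u,\xi))-h=\langle c,\nu\rangle\ \text{ on }\Omega,\qquad u=u_i,\quad \partial_ru=\partial_ru_i\ \text{ on the $i$-th circle}. \tag{7}$$

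**Lemma 6.** *The operator*
$$\mathcal AW=\Big(L\big(u+\textstyle\sum\chi_ij_{\xi_i}\big)-\langle c,\nu\rangle,\ \ (u-P\varphi_i)|_{r=\rho},\ \ \partial_r(u-P\varphi_i)|_{r=\rho}\Big)$$
*is an isomorphism onto $C^\alpha(\Omega)\times C^{2,\alpha}(\partial\Omega)\times C^{1,\alpha}(\partial\Omega)$.*

*Proof.* Put $U=u+\sum\chi_ij_{\xi_i}$ on $\Omega$, and $U=P\varphi_i+j_{\xi_i}$ on the $i$-th removed cap. Every $C^{2,\alpha}$ solution of $LU=0$ on a cap has a unique such form. So, ignoring the condition $\xi_1=0$, we must solve $LU=\psi+\langle c,\nu\rangle$ on $\Omega$ and $LU=0$ on the caps, with prescribed jumps of the Cauchy data.

Subtracting a function in $C^{2,\alpha}(\Omega)$ removes the jumps. The form $\int_\Omega\langle c,\nu\rangle\langle\xi,\nu\rangle$ on $\mathfrak p_x$ is positive definite. So exactly one $c$ makes the right-hand side orthogonal to $\ker(\Delta_{S^2}+2)$. There is then a $W^{2,p}$ solution on the sphere, unique up to adding some $j_\xi$. By Schauder regularity for transmission problems, it is $C^{2,\alpha}$ up to the circles from each side. The condition $\xi_1=0$ removes the ambiguity. ∎

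### The unknowns

Fix $\rho$ small enough for Lemma 5 and for the caps at each vertex of $\mathcal N^0$ to be disjoint. If $\mathcal N^0$ is a weak packing, also require the $10\rho$-ball about each point of tangency to meet no third unit sphere.

There is one sphere for each vertex and each bead. The unknowns are:

- $W$ for each sphere, with $\|W\|\le K_1t$;
- $(f,l)$, with $|f_v|,|l_e|\le Kt$;
- $(\mathbf b,\zeta)\in\mathbb R^2\times\mathbb R$ for each bead, with $|\mathbf b|,|\zeta|\le Kt$.

We choose $K_1$, then $K$, then $\delta$. Constants in $O(\cdot)$ may depend on $K_1$ but not on $K$. The symbol $o(1)$ refers to $\delta\to0$. All estimates are uniform over the spheres.

Place the vertices as in $\mathcal N(f,l)$. Each neck takes its data $\varphi_\pm$ from the two spheres it joins. Its size $\varepsilon$ and its charts are defined as follows.

*Edges.* For $e=vv'$ put $\varepsilon_e=ta_e$, and let $\tilde x_v=\exp(\xi_{v,e})x_v$ and $\tilde x_{v'}=\exp(\xi_{v',e})x_{v'}$. Choose charts at these two points, depending continuously on them, which point at each other and are mirror images in the bisecting plane. Declare these to be the shifted charts. This defines unshifted charts, with directions $n_{v,e}+O(t)$. The two half-necks fit together exactly when
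$$d(\tilde x_v,\tilde x_{v'})-2-2\varepsilon_e\log(1/\varepsilon_e)=0. \tag{8}$$
By (3), and because $a\log a$ is bounded on $(0,\Lambda]$, the left side is $l_e+O(t)$.

*Rays.* At the initial vertex of a ray $e$, use a continuously chosen chart with direction $n_{v,e}$ and a neck of size $\varepsilon_0=ta_e$. Place the bead spheres successively. At each bead, the incoming chart has index $1$ and is positioned so that the incoming half-necks fit. The outgoing chart is a continuously chosen one with direction $(\mathbf b,\sqrt{1-|\mathbf b|^2})$ in the incoming chart. The outgoing neck has size $\varepsilon_0(1+\zeta)$.

### The equations

By Lemma 5(b), a half-neck of size $\varepsilon$ attached in direction $n$ has outward flux
$$(F,M)=2\pi\varepsilon\big((n,0)+O(t)\big) \tag{9}$$
at the centre of its sphere. The error is relative to $\varepsilon$, however small $\varepsilon/t$ is. Let $\Phi_v=(F_v,M_v)$ be the sum of these fluxes at the sphere $v$.

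At a vertex we impose
$$F_v=0. \tag{10}$$
By (2) and (9), $F_v/(2\pi t\sum_{e\ni v} a_e)=f_v+O(t)$.

At a bead, let $F_v^\perp$ be the component of $F_v$ orthogonal to the incoming direction. Let $\Phi_{\rm in}$ and $\Phi_{\rm out}$ be its two outward fluxes, and $\Phi_0$ the flux of the first neck on its ray. We impose
$$F_v^\perp=0,\qquad \sqrt{B(\Phi_{\rm out})}-\sqrt{B(\Phi_0)}=0. \tag{11}$$
After division by $2\pi\varepsilon_0(1+\zeta)$ and $2\pi\varepsilon_0$ respectively, the left sides are $\mathbf b+O(t)$ and $\zeta+O(t)$. Comparing each neck with the first one prevents errors from accumulating along the ray.

Up to isometry, the charts of each sphere are $o(1)$-close to one of finitely many reference configurations in $M_{\kappa^0}$: those at the vertices of $\mathcal N^0$, and a pair of opposite charts. Identify $\Omega$ with the reference domain by diffeomorphisms that preserve $(r,\theta)$ near the boundary. Choose these diffeomorphisms, $Y$ and $\chi_i$ smoothly in $\kappa$ and the charts. Identify $\mathfrak p_x$ with $\mathbb R^3$ by the fixed frame field at vertices, and by the incoming chart at beads.

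With $\mathcal A$ the reference operator, Lemma 5(a) turns (7) into
$$W=\mathcal A^{-1}\mathcal R,\qquad \|\mathcal R\|\le C_1t+o(1)K_1t,$$
where $C_1$ is independent of $K_1$ and $K$. Choose $K_1>2C_1\max\|\mathcal A^{-1}\|$.

Each of (8), (10) and (11) has the form "unknown $=O(t)$". Choose $K$ larger than the constants in these terms, and then $\delta$ small. The whole system is now a fixed point equation for a self-map of a countable product of closed balls.

Give the Hölder balls the $C^2$ topology, and use the product topology. The product is compact and convex. Each component of the map, computed in the frame of its own sphere, involves finitely many unknowns. It is continuous by Lemma 5(d) and because $\mathcal A^{-1}$ is continuous on bounded sets for the corresponding weaker norms, by compactness and uniqueness. The Schauder–Tychonoff theorem gives a fixed point.

### The multipliers vanish

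At the fixed point, (1) and (7) give, for each sphere,
$$\Phi_v(Z)=2\int_\Omega\langle c,\nu\rangle\langle Z,\nu\rangle+o(1)|c||Z| .$$
Rotations about the centre are tangent to the sphere. Hence $|c|\le C|F_v|$ and $|M_v|=o(1)|F_v|$. At a vertex, (10) gives $c=0$.

At a bead, (11) gives $F_v=\lambda n$, where $n$ is the forward direction of the incoming axis. It also gives $B(\Phi_{\rm out})=B(\Phi_{\rm in})$. By polarisation and (9),
$$0=B(\Phi_v,\Phi_{\rm out}-\Phi_{\rm in})=4\pi\varepsilon_0\lambda(1+o(1)).$$
So $\lambda=0$, and again $c=0$.

All pieces now have mean curvature $h$ and match to first order. By elliptic regularity they form a smooth immersed surface $\Sigma$ of type $(g,k)$.

### Ends and embeddedness

By (1), all necks on a ray have the same flux $\Phi$, and $B(\Phi)>0$. The points at which $M$ is parallel to $F$ form a single geodesic $\Delta$, tangent to $F$. For $\kappa=0$ this is Poinsot's central axis. For $\kappa>0$ it is the axis of the semisimple element of $\mathfrak{sl}_2(\mathbb C)$ dual to $\Phi$.

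If $(F,M)=(n,0)$ at a point, moving the point by $y\perp n$ changes $M$ by $\pm y\times n$ to first order. So (9) and the implicit function theorem show, uniformly in $\kappa$, that $\Delta$ passes within $O(t)$ of the initial vertex and of every bead centre. Its direction there agrees with the forward direction up to $O(t)$.

Consecutive centres are $2+o(1)$ apart. Every neck is embedded by Lemma 5(c), since $\varepsilon\ge t^3/2$ and $|\varphi|=O(t)$. Each end is therefore a properly embedded annulus, and so is asymptotic to a Delaunay surface. That surface has flux $\Phi$, hence axis $\Delta$ and weight $\sqrt{B(\Phi)}$. This proves assertion 1.

Cut $\Sigma$ along all waists, and span each waist by a nearly flat disc. Each piece becomes an embedded sphere, which bounds a ball on its mean convex side. Near their common disc, neighbouring balls lie on opposite sides of it. Gluing the balls abstractly along the discs gives a properly immersed 3-manifold bounded by $\Sigma$. So $\Sigma$ is Alexandrov-embedded.

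Finally, let $\mathcal N^0$ be a weak packing. Its rays diverge from one another. By convexity of distance, the ends are disjoint outside a fixed compact set when $\delta$ is small. Inside that set, self-intersections can occur only near points where two limiting spheres touch. If those spheres are neighbours, $\Sigma$ is an embedded neck there. If they form a contact pair, the two sheets lie within $O(t)$ of unit spheres whose centres are at least $2+Kt$ apart. They are disjoint provided $K$ was chosen large enough. This proves assertion 2. ∎

## 5. Proof of Theorem 1

Rescale to $M_\kappa$ with $\kappa=q$. Let $x^0$ and $a^0$ be the vertex positions and edge weights of $\mathcal N$. Keep the weights and ideal endpoints of the rays fixed, and put
$$\mathcal E(x,a)=\sum_{\text{edges}}a_ed_e(x)+\sum_{\text{rays}}a_eb_e(x).$$
Here $b_e$ is the Busemann function of the ray's endpoint, evaluated at its vertex. The left side of (2) is $-\nabla_{x_v}\mathcal E$.

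Let $R$ be the differential of $x\mapsto(d_e)$ at $x^0$, and let $\Pi$ be the orthogonal projection onto $\ker R$. The self-stresses form $\ker R^T$, so the hypothesis says $a^0\in\operatorname{im}R$. Balancing gives $\nabla\mathcal E(x^0,a)=R^T(a-a^0)$.

The Hessian of $\mathcal E(\cdot,a^0)$ is positive definite on $\ker R$. Indeed, by the second variation formula in negative curvature, it is nonnegative, and it vanishes on $y$ only if each $y_v$ is parallel to every edge and ray at $v$. Since $k\ge3$, some vertex has three distinct directions, and there $y_v=0$. The condition $Ry=0$ then propagates this along the edges.

In normal coordinates about $x^0$, substitute $x=\sigma y$, $f=\sigma\hat f$ and $l=\sigma\hat l$. Divide (3), and the $\Pi$-component of (2), by $\sigma$. The resulting square system in $(y,a)$ extends smoothly to $\sigma=0$. At $(\sigma,\hat f,\hat l)=0$ it reads
$$Ry=a,\qquad R^T(a-a^0)=0,\qquad \Pi\,\nabla^2\mathcal E(x^0,a)\,y=0 .$$

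It has a solution with $a=a^0$: solve $Ry=a^0$, then adjust $y$ in $\ker R$. Its linearisation there is injective. For $R\dot y=\dot a$ and $R^T\dot a=0$ force $\dot a=0$, and positivity of the Hessian then forces $\dot y=0$.

Since $Kt/\sigma\to0$, the implicit function theorem supplies the networks $\mathcal N(f,l)$ required by Proposition 4. They converge to $\mathcal N$ as $t\to0$. Theorem 1 follows after multiplying $t$ by a constant. ∎

## 6. Proof of Theorem 2

We construct balanced networks in $M_\kappa$, $\kappa=q$, with edges of length $2$ and no nonzero self-stress. Note that a self-stress vanishes on all edges at a vertex if those not already known to have zero stress have linearly independent directions.

### Part (a)

In Fermi coordinates, $X=\operatorname{sn}r\,e^{i\theta}$ is a linear coordinate of the hyperboloid model. So $X''=\kappa^2X$ along unit speed geodesics. Call a ray *spreading* if it lies in a half-plane $\theta=\text{const}$ and
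$$X(s)=(A\operatorname{cs}s+A'\operatorname{sn}s)e^{i\theta}\qquad\text{with }A,A'>0 .$$

Start with a vertex on the axis and a ray in direction $-\partial_z$. Balance it by three edges of equal weight, making a small angle $\omega>0$ with $\partial_z$, in the half-planes $\theta\in\frac{2\pi}3\mathbb Z$. Prolong these edges by rays, which are spreading. The network is symmetric in the planes $\theta\in\frac\pi3\mathbb Z$.

**Adding three to the genus.** Replace each spreading ray, of direction $n$ and weight $a$, by two edges of weight $a/(2\cos\psi)$ with directions $n\cos\psi\pm e_\theta\sin\psi$. Here $e_\theta$ is the unit angular vector. This preserves balancing. At the far endpoints,
$$X=(A\operatorname{cs}2+A'\cos\psi\operatorname{sn}2\pm i\sin\psi\operatorname{sn}2)e^{i\theta}.$$
For small $A,A'$ there is a unique small $\psi>0$ with
$$\sin\psi\operatorname{sn}2=\sqrt3\,(A\operatorname{cs}2+A'\cos\psi\operatorname{sn}2).$$
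The endpoints then lie in the half-planes $\theta\pm\pi/3$. By symmetry, the six edges meet in pairs at three new vertices.

Balance each new vertex by a ray. The terminal values of $X'$ on the edges are
$$(\kappa^2A\operatorname{sn}2+A'\cos\psi\operatorname{cs}2\pm i\sin\psi\operatorname{cs}2)e^{i\theta}.$$
They have positive components along $e^{i(\theta\pm\pi/3)}$, so the new rays are spreading. We have added six edges and three vertices.

Write $g=3m+j$ with $j\in\{0,1,2\}$. The step can be performed $m$ times for all $\omega$ in some interval $(0,\omega_0]$. The result depends continuously on $\omega$. As $\omega\to0$, all vertices approach the axis and all forward directions approach $\partial_z$. For small $\omega_0$, the directions at each vertex are therefore distinct, and the two edges arriving at each new vertex are independent.

**Adding the remaining $j$.** Take the $N$-th bead on each of the three spreading rays. For $\omega=\omega_0$ and $N$ large, their mutual distance exceeds $2$. For this fixed $N$, it tends to $0$ with $\omega$. Choose $\omega$ so that it equals $2$.

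Turn the first $N$ beads on each of these rays into vertices. Add $j$ sides of the resulting equilateral triangle as edges with small positive weights, and adjust the three rays to restore balancing. The new edges are transverse to the symmetry planes containing the chains, so directions remain distinct.

The network has genus $g$ and four rays. Each added side has an endpoint with just two edges, which are independent, so any self-stress vanishes on the added sides. It then vanishes on the chains, and on each earlier level in turn.

For $k>4$, repeatedly replace a ray by two nearby rays with the same total force. Theorem 1 gives (a).

### Part (b)

Use three blocks:

- a vertex with three coplanar rays at $120^\circ$, of type $(0,3)$;
- an equilateral triangle of side $2$ with outward radial rays, of type $(1,3)$;
- a regular tetrahedron of side $2$ with outward radial rays, of type $(3,4)$.

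Each is balanced with symmetric weights and has no nonzero self-stress. Each is a packing. For the last two, this is because every ray makes an obtuse angle with the edges at its vertex.

Two such packings can be joined. Choose a ray in each, and scale the weights so that theirs agree. Place the two rays on one geodesic, pointing at each other, with initial points $2N$ apart. Replace them by a chain of $N$ edges.

No other ray of either network is asymptotic to its chosen ray. So for large $N$, the orthogonal projections of the two remaining parts to this geodesic are far apart, and the result is a packing. A self-stress vanishes on the chain, as one sees by pairing the vertex equations on one side with the translation Killing field along it. It then vanishes everywhere.

Under joining, both $g$ and $k-2$ add. Put $m=k-2$. If $g\le m$, use $g$ triangles and $m-g$ single vertices. If $m<g\le3m/2$, use $g-m$ tetrahedra and $3m-2g$ triangles. Theorem 1 gives (b). ∎

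## 7. Proof of Theorem 3

We take $\kappa^0=0$ and verify the hypotheses of Proposition 4 for small $t$ and all $\kappa\in[0,t]$. Fixing one such $t$ proves both assertions, with $H_0=\coth t$.

Equation (2) at a vertex can be solved smoothly for the direction and weight of one ray or edge, given the others, near any balanced configuration in which that weight is positive. This settles type $(0,3)$, using three rays at $120^\circ$. It also settles type $(1,3)$, using a triangle of side $2$: fix the edge weights, determine the triangle by (3), and solve for the rays.

Now let $k=3$ and $g\ge2$. The network will be a large equilateral triangle with rays at its corners. Inside it is a tree of *light* edges, whose weights are of order $\sigma$.

### The skeleton

Take an equilateral triangle in a plane, with horizontal base and apex above it. Let $e_1$ be the unit direction of the base and $e_2,e_3$ those of the other sides. Give the sides weights $(\tau_1,\tau_2,\tau_3)=(\tau,1,1)$, where $\tau>0$ will be chosen later. Balance each corner by a ray. The quadratic form
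$$E_\tau=\operatorname{diag}\Big(\frac\tau2,\frac{4-\tau}6\Big)$$
is characterised by $2E_\tau(e_i)=\tau_i$ for $i=1,2,3$.

*For $g=2$*, let the side length be a large even integer, and divide the sides into edges of length $2$. The light tree is the single edge joining the two neighbours of the apex. Give it the auxiliary weight $\beta=1$.

*For $g\ge3$*, the light tree is a cable with hangers.

- The *cable* is a convex polygonal graph from the left side to the right side, with $g-2$ corners. Its segments are within $10^\circ$ of horizontal. The first has negative slope and the last has positive slope.
- From each corner of the cable, a *hanger* runs to the base. The hangers are parallel and within $10^\circ$ of vertical.

Every angle between segments of this figure exceeds $60^\circ$, except at the three corners of the triangle. At each corner of the cable the three angles are less than $180^\circ$. So the tree has positive auxiliary weights $\beta$ that balance at its interior vertices, and they are unique up to a common factor.

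All lengths can be made rational. Unit complex numbers in $\mathbb Q(\sqrt{-3})$ are dense in the circle and include the directions of the sides. Use only lines with such directions through points of this field. Their intersection points lie in the field, and distances between such points along the lines lie in $\mathbb Q(\sqrt{-3})\cap\mathbb R=\mathbb Q$.

Define
$$\Theta(\tau)=\sum_{\text{light segments}}\beta\cdot\text{length}\cdot E_\tau(\text{unit direction}).$$
This is an affine function of $\tau$, and $\Theta(1)>0$. The form $E_8=\operatorname{diag}(4,-2/3)$ is negative on the hanger direction. Keeping the apex and cable fixed, move the base so far down that $\Theta(8)<0$. Then scale the figure by a large, sufficiently divisible integer, and divide all segments into edges of length $2$.

In both cases the skeleton has genus $g$. It is a weak packing for every $\tau$, for the following reasons. Disjoint segments are far apart. Vertices at distances $2i,2j>0$ along segments meeting at an angle $\vartheta\ge60^\circ$ have squared distance
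$$4(i^2+j^2-2ij\cos\vartheta)\ge4,$$
with equality only if $\vartheta=60^\circ$ and $i=j=1$. The rays have distinct directions and make obtuse angles with the adjacent sides.

The contact pairs are thus the two neighbours of each corner of the triangle. The exception is the apex when $g=2$, whose neighbours are joined by an edge.

### Solving the reduced equations

Write the light weights as $a_e=\mu\beta_e$. Here $\mu$ and the $\beta_e$ are unknowns, with one $\beta_e$ held fixed. Divide (2) by $\mu$ at the interior vertices of the tree. Hold the weight of one edge on side $i$ equal to $\tau_i$.

Remove rigid motions by fixing one corner, keeping a second on its line through the first, and keeping the third in the plane. Omit (2) at the corners, since it can be solved afterwards for the rays.

With $n_V$ vertices and $n_E$ edges, this leaves $3n_V+n_E-9$ equations in as many unknowns. They depend smoothly on $(\sigma,\kappa,f,l)$. When these parameters vanish, the skeleton with $\mu=0$ is a solution.

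Linearise there, with $\dot\sigma=\gamma$ and the other parameters fixed. Equation (3) gives $\dot d_e=\gamma\tau_i$ on side $i$, and $\dot d_e=0$ on light edges. Let $A$ be the affine vector field of the plane that agrees with $\dot x$ at the corners. Summing along the sides shows that its symmetric derivative is $\gamma E_\tau$.

At a point $p$ where a light edge $e$ meets a side, put $P_p=\beta_en_{p,e}$. At other side vertices put $P_p=0$. Let $\nu_i$ be the inward normal of side $i$ in the plane. The length equations and the transverse part of (2) give, along side $i$,
$$\dot x=A+\dot\mu\,w\,\nu_i, \tag{12}$$
where $w$ vanishes at the corners and, at consecutive vertices,
$$\tfrac{\tau_i}2(w_{j+1}-2w_j+w_{j-1})=-P_j\cdot\nu_i .$$
At every attachment point $P_p\cdot\nu_i>0$, and hence $w_p>0$. Therefore
$$\Xi(\tau):=\sum_pw_p\,P_p\cdot\nu_{i(p)}>0 .$$

Since $\beta$ balances inside the tree, every displacement $\dot x$ satisfies
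$$\sum_{\rm light}\beta_e\dot d_e=-\sum_pP_p\cdot\dot x_p .$$
Applied to $A$, this gives $-\sum P_p\cdot A(p)=\gamma\Theta$. Applied to our solution, using (12), it gives
$$\dot\mu=\gamma\,\Theta(\tau)/\Xi(\tau). \tag{13}$$

**The linearisation is invertible.** Let $\gamma=0$. Then $A=0$ by the normalisation, and $\dot\mu=0$ by (13). So $\dot x=0$ on the sides. The tangential part of (2) gives $\dot a=0$ there.

Take the scalar product of the linearised equation (2) with $\dot x_v$, and sum over the interior vertices of the tree. Since $\dot d_e=0$, this gives
$$\sum_{e=vv'\ \rm light}\beta_e|\dot x_v-\dot x_{v'}|^2=0 .$$
So $\dot x=0$ everywhere. Finally, $\dot\beta$ balances inside the tree, so it is a multiple of $\beta$. It vanishes because one $\beta_e$ is fixed.

The implicit function theorem now solves (2)–(3). Let dots denote the solution with $\gamma=1$. For $|f_v|,|l_e|\le Kt$ and $0\le\kappa\le t$, since $\sigma^2=o(t)$,
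$$\mu=\sigma\dot\mu+O(t),\qquad x=x^0+\sigma\dot x+O(t). \tag{14}$$

### Positive weights and positive gaps

The two neighbours of the corner opposite side $i$ differ by $\pm2e_i$. By (12), the first variation of their distance is
$$\tau_i+O(|\dot\mu|\max w). \tag{15}$$
We choose $\tau$ so that $\dot\mu>0$ and (15) is positive for every contact pair.

*If $g\ge3$*, then $\Theta$ has a zero $\tau_*\in(1,8)$. As $\tau\uparrow\tau_*$, (13) gives $\dot\mu\downarrow0$, while $w$ stays bounded. Take $\tau$ slightly less than $\tau_*$.

*If $g=2$*, then $\Theta=\tau$. No light edge meets the base, so $w$ and $\Xi$ do not depend on $\tau$. The contact pairs correspond to $i=2,3$, where $\tau_i=1$. Take $\tau>0$ small.

Fix this $\tau$, and recall that $\sigma/t\to\infty$. By (14), for small $t$ all weights lie in $[t^2,\Lambda]$ for a fixed $\Lambda$, and every contact pair is more than $2+Kt$ apart. Proposition 4 gives embedded surfaces of type $(g,3)$.

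### More ends

Replace a ray of the skeleton, with direction $n$, by a chain of $N$ edges. End the chain in a vertex with two new rays, so that its three directions are coplanar and at $120^\circ$. Choose their plane to contain no other ray direction, except possibly $-n$.

As $N\to\infty$, the distance from the new rays to the rest of the old skeleton tends to infinity. So for large $N$ we have a weak packing with one more ray and the same contact pairs.

The new equations are solved outwards along the chain. Equation (3) determines the next vertex, and (2) determines the next direction and weight. At the last vertex, hold one ray fixed and solve for the other. Repeating this $k-3$ times and applying Proposition 4 proves Theorem 3. ∎
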